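\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Per}{Per}
\def\R{\mathbb{R}}
\def\bS{\mathbb{S}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cI{\mathcal{I}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cV{\mathcal{V}}

\title{Cross-diffusion systems with a free surface: vapor deposition with surface diffusion and shadowing in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Physical Vapor Deposition of a multi-species film in any space dimension. The composition obeys a volume-filling cross-diffusion system in a domain whose boundary moves by ballistic deposition with geometric shadowing, species-dependent surface diffusion and evaporation-condensation. For flat films the model reduces to the one-dimensional system of Bakhta and Ehrlacher, who left its extension to higher dimension with surface diffusion open. We prove that global weak solutions of varifold type exist for all positive coefficients, every initial film of finite perimeter and every measurable initial composition. Overhangs, voids and changes of topology are allowed, and the area of the varifold can be kept within any prescribed tolerance of the perimeter of the film. We also prove a stability estimate around smooth solutions, which gives weak-strong uniqueness and justifies the one-dimensional model. Finally, optimal sources exist without any uniqueness assumption.
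\end{abstract}

\section*{Introduction}

This article deals with the growth of a thin solid film by Physical Vapor Deposition (PVD). In such a process, several chemical species are emitted into a heated chamber, travel along straight lines and stick to the film. The shape and the composition of the film then evolve together, because atoms exchange places in the bulk and migrate along the surface. The manufacturer acts only on the emission, and wants to predict and optimize the final layer.

\medskip

Bakhta and Ehrlacher~\cite{BE} modeled a flat film by a cross-diffusion system on a growing interval. They constructed global weak solutions with the boundedness by entropy method of~\cite{BDPS,J}, and obtained optimal fluxes under a uniqueness assumption. They regarded this as a first step towards models in higher dimension that include surface diffusion. The present article treats such a model.

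Later works address strong solutions and weak-strong stability for the bulk equations~\cite{BBEP,HB}, boundary stabilization~\cite{CEH}, the coupling with a vapor phase across a moving point~\cite{CCCE}, and a Cahn--Hilliard variant~\cite{EMP}. In all of them the domain is either fixed or an interval.

\medskip

The laws that govern a curved film are classical in physics. Surface diffusion and evaporation-condensation go back to Mullins~\cite{M}. Species-dependent surface fluxes appear in the alloy model of Spencer, Voorhees and Tersoff~\cite{SVT}. Shadowing, the screening of one part of the surface by another, is a basic mechanism of roughening~\cite{BZ,AS}. Together they produce a nonlocal free boundary problem of fourth order. Already for surface diffusion alone, smooth solutions exist for a short time~\cite{EMS}, but graphs can overturn~\cite{EM} and embedded surfaces can run into themselves~\cite{MS}. A global theory must therefore admit rough domains.

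Varifold solutions of related flows were constructed by Hensel and Laux~\cite{HL} for mean curvature flow, and by Hensel and Stinson~\cite{HS} for Mullins--Sekerka flow. Kroemer and Laux~\cite{KL} proved weak-strong uniqueness for surface diffusion in the plane, and around stationary states in any dimension. To our knowledge, no global existence result is available for cross-diffusion in a domain with a free surface of this kind, nor for surface diffusion with shadowing.

\medskip

The energy controls the domain only through its perimeter. This causes three difficulties. The surface fluxes depend on the boundary value of the composition, but there is no uniform trace inequality. They involve tangential gradients on a surface that may degenerate. Finally, visibility is not continuous under convergence of sets, since a cloud of vanishing volume can cast a shadow.

We describe the surface by a measure on the space of positions, normals, \emph{boundary compositions} and \emph{received fluxes}. All the laws then become identities that are stable under weak convergence, supplemented by two inequalities. The first is the energy inequality. The second is a quadratic inequality for the vapor intensity, and it is what makes shadowing stable. Solutions are constructed by a Galerkin scheme in the entropy variables, in which the film is transported by diffeomorphisms.

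Several tools are borrowed. Entropy variables come from~\cite{BDPS,J}. The bulk relative entropy computation follows~\cite{HB}, and the geometric error functionals and Lemma~\ref{lem:transport} follow~\cite{FHLS,FLS,KL}. Moving an interface by smoothed velocity fields is used in~\cite{KT}. Restarting a generalized solution to discard its energy defect is familiar from the Euler equations, see~\cite{BFH}.

\medskip

Section~\ref{sec:flat} recalls the flat model and its entropy structure. The free surface model and our results are stated in Section~\ref{sec:free}. Section~\ref{sec:proofs} contains the proofs, and two auxiliary facts are placed in the Appendix.

\section{Case of a flat film}\label{sec:flat}

Let $n\ge1$. The volume fractions of the $n+1$ species form a vector $u=(u_0,\dots,u_n)$ in
$$
\Sigma:=\Big\{c\in[0,1]^{n+1},\ \sum_i c_i=1\Big\}.
$$
Given $K_{il}=K_{li}>0$ for $i\ne l$, the bulk flux of species $i$ is
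\begin{equation}\label{eq:J}
J_i:=-\sum_{l\neq i}K_{il}(u_l\nabla u_i-u_i\nabla u_l),\qquad \sum_iJ_i=0 .
\end{equation}
In~\cite{BE}, the film is an interval $(0,e(t))$ that receives given fluxes $\phi_i(t)\geq0$. The prototypical system of that article reads
\begin{equation}\label{eq:1D}
\partial_tu_i+\partial_xJ_i=0,\qquad J_i(t,0)=0,\qquad (e'u_i-J_i)(t,e(t))=\phi_i,\qquad e'=\sum_i\phi_i .
\end{equation}
Its entropy density is $h(c):=\sum_ic_i\log c_i\in[-\log(n+1),0]$. With $\lambda_i:=\nabla\log u_i$, the dissipation density is
$$
-\sum_iJ_i\cdot\lambda_i=\frac12\sum_{i\neq l}K_{il}u_iu_l|\lambda_i-\lambda_l|^2 .
$$
Set $K_*:=\min_{i\ne l}K_{il}$. For $u\in\Sigma$ and arbitrary vectors $\beta_i$, expanding the square gives
\begin{equation}\label{eq:coercive}
\frac12\sum_{i\neq l}K_{il}u_iu_l|\beta_i-\beta_l|^2\ \ge\ K_*\Big(\sum_iu_i|\beta_i|^2-\Big|\sum_iu_i\beta_i\Big|^2\Big).
\end{equation}
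For $\beta_i=\lambda_i$ the last term vanishes.

\section{Case of a free surface in arbitrary dimension}\label{sec:free}

\subsection{Presentation of the model}

The chamber is a flat torus $Q$ of dimension $d\geq2$. We denote by $\bS$ the unit sphere of $\R^d$ and by $d\sigma$ its uniform probability measure. The film is a set $E_t\subset Q$ with characteristic function $\chi$. Its boundary $\Gamma_t$ has outer normal $\nu$, normal velocity $V$ and mean curvature $H=\dive_\Gamma\nu$. We write $\Pi:=\mathrm{Id}-\nu\otimes\nu$ and $a_\pm:=\max(\pm a,0)$. Integrals over $\Gamma_t$ are taken with respect to area.

Fix positive constants $D_0,\dots,D_n$ (surface diffusivities), $\kappa$ (evaporation-condensation rate), $\alpha$ (loss rate in the vapor) and $M$. The surface tension is normalized to one. The controls are the \emph{sources} $S_i(t,x,\sigma)$, which give the rate of emission of species $i$ in direction $\sigma$. Throughout, they are continuous on $\R_+\times Q\times\bS$ and satisfy $0\le S_i\le\alpha M$.

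Let $I_i(t,x,\sigma)$ be the intensity of species $i$ in the vapor. The system is
\begin{subequations}\label{eq:sys}
\begin{align}
&\sigma\cdot\nabla I_i+\alpha I_i=S_i\ \text{ in }Q\setminus\overline{E_t},\qquad I_i=0\ \text{ on }\Gamma_t\cap\{\sigma\cdot\nu>0\},\label{eq:vapor}\\
&\partial_tu_i+\dive J_i=0\ \text{ in }E_t,\label{eq:bulk}\\
&u_iV-J_i\cdot\nu+\dive_\Gamma j_i=q_i\ \text{ on }\Gamma_t,\label{eq:bc}
\end{align}
\end{subequations}
where
$$
\phi_i:=\int_\bS I_i\,(\sigma\cdot\nu)_-\,d\sigma,\qquad q_i:=\phi_i-\kappa Hu_i,\qquad j_i:=-D_i(\nabla_\Gamma u_i+u_i\nabla_\Gamma H).
$$
Thus $\phi_i$ is the received flux, and evaporation-condensation takes place at the local composition. With $\Phi:=\sum_i\phi_i$, summing~\eqref{eq:bc} over $i$ gives
$$
V=\Phi-\kappa H+\dive_\Gamma\big(\overline D\,\nabla_\Gamma H+\nabla_\Gamma\overline D\big),\qquad\overline D:=\sum_iD_iu_i .
$$
For a smooth open set $E$, the solution of~\eqref{eq:vapor} is
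\begin{equation}\label{eq:ray}
I_i(x,\sigma)=\int_0^{L(x,\sigma)}e^{-\alpha r}S_i(x-r\sigma,\sigma)\,dr\in[0,M],\qquad L(x,\sigma):=\inf\{r>0,\ x-r\sigma\in E\}.
\end{equation}
A point of the surface therefore receives only what is emitted within its sight.

Suppose that $E_t=\{|x_d|<e(t)\}$, and that $u$ depends only on $(t,x_d)$ and is even in $x_d$. Then $H=0$ and $j_i=0$, and~\eqref{eq:bulk}--\eqref{eq:bc} is exactly~\eqref{eq:1D}. The plane $x_d=0$ plays the role of the substrate.

\subsubsection{Weak version of the model}

For an antisymmetric matrix field $\Omega$, set $(\dive\Omega)_a:=\sum_b\partial_b\Omega_{ab}$. This field is divergence free, and $\Omega\nu$ is tangent. Applying the divergence theorem to $\dive(\zeta\Omega)$ gives, on the boundary $\Gamma$ of a smooth set,
\begin{equation}\label{eq:stokes}
\int_\Gamma\nabla\zeta\cdot\Omega\nu=\int_\Gamma\zeta\,\dive\Omega\cdot\nu,\qquad\text{that is,}\qquad\dive\Omega\cdot\nu=-\dive_\Gamma(\Omega\nu).
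\end{equation}
Every smooth tangent field has the form $\Omega\nu$. Hence~\eqref{eq:stokes} characterizes $\nabla_\Gamma\zeta$.

Let $Z:=Q\times\bS\times\Sigma\times[0,M]^{n+1}$, with generic point $z=(x,\nu,c,\phi)$. Let $E_0\subset Q$ have finite perimeter, and let $u^0:E_0\to\Sigma$ be measurable.

\begin{defi}\label{def:weak}
A weak solution of~\eqref{eq:sys} with initial datum $(E_0,u^0)$ consists of the following measurable objects.
\begin{itemize}
\item Sets $E_t$, and on them a composition $u\in\Sigma$ and vector fields $\lambda_i$. The function $\rho:=\chi u$ is weakly continuous from $\R_+$ to $L^2(Q)$, and $\rho(0)=\mathbf 1_{E_0}u^0$.
\item A non-negative measure $\mu=dt\otimes\mu_t$ on $\R_+\times Z$, a function $H(t,z)$ and vector fields $j_i(t,z)$ with $j_i\cdot\nu=0$.
\item Intensities $I_i(t,x,\sigma)$ and incoming intensities $\iota_i(t,z,\sigma)$ with values in $[0,M]$.
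\end{itemize}
We require $\mu_t(Z)$ to be locally bounded in time. We require $\int_{E_t}u_i|\lambda_i|^2$ and $\int(H^2+|j_i|^2/c_i)\,d\mu_t$ to be locally integrable in time, with $0/0=0$. Set $\nabla u_i:=u_i\lambda_i$, define $J_i$ by~\eqref{eq:J}, and set
$$
q_i:=\phi_i-\kappa Hc_i,\qquad g:=-\sum_ij_i/D_i,\qquad p_i:=-j_i/D_i-c_ig .
$$
The following conditions must hold for almost all $t$ and all smooth test functions.
\begin{itemize}
\item[\rm(W1)] \emph{Gauss formula.} For vector fields $F(x,c)$,
$$
\int_{E_t}\Big(\dive_xF(x,u)+\sum_i\partial_{c_i}F(x,u)\cdot\nabla u_i\Big)=\int F(x,c)\cdot\nu\,d\mu_t .
$$
\item[\rm(W2)] \emph{Curvature and tangential gradients.} For vector fields $U(x)$ and antisymmetric $\Omega(x)$,
$$
\int\Pi:\nabla U\,d\mu_t=\int H\,U\cdot\nu\,d\mu_t,
$$
$$
\int g\cdot\Omega\nu\,d\mu_t=\int H\dive\Omega\cdot\nu\,d\mu_t,\qquad\int p_i\cdot\Omega\nu\,d\mu_t=\int c_i\dive\Omega\cdot\nu\,d\mu_t .
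$$
\item[\rm(W3)] \emph{Vapor.} We have $\chi I_i=0$ a.e., and $\phi_i=\int_\bS\iota_i(\sigma\cdot\nu)_-d\sigma$ $\mu_t$-a.e. For functions $\zeta(x,\sigma)$,
\begin{align*}
\iint\iota_i\,\zeta\,(\sigma\cdot\nu)_-\,d\mu_t\,d\sigma&=\iint\big[I_i(\sigma\cdot\nabla\zeta-\alpha\zeta)+(1-\chi)S_i\zeta\big]\,dx\,d\sigma,\\
\frac12\iint\iota_i^2\,(\sigma\cdot\nu)_-\,d\mu_t\,d\sigma&\le\iint(S_i-\alpha I_i)I_i\,dx\,d\sigma .
\end{align*}
\item[\rm(W4)] \emph{Mass balance.} For functions $\zeta(t,x)$,
$$
\Big[\int_Q\rho_i\zeta\Big]_0^t=\int_0^t\Big(\int_{E_{t'}}(u_i\partial_t\zeta+J_i\cdot\nabla\zeta)+\int(j_i\cdot\nabla\zeta+q_i\zeta)\,d\mu_{t'}\Big)dt' .
$$
\item[\rm(W5)] \emph{Energy inequality.} With $\cF^0:=\int_{E_0}h(u^0)+\Per(E_0)$,
$$
\cF(t)+\int_0^t\cD\ \le\ \cF^0+\int_0^t\cP,
$$
where $\cF:=\int_{E_t}h(u)+\mu_t(Z)$ and
\begin{align*}
\cD&:=\frac12\int_{E_t}\sum_{i\neq l}K_{il}u_iu_l|\lambda_i-\lambda_l|^2+\int\sum_i\frac{|j_i|^2}{D_ic_i}\,d\mu_t,\\
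\cP&:=\int\Big(\sum_i\phi_i\log c_i+H\big(\Phi-\kappa h(c)\big)-\kappa H^2\Big)d\mu_t\qquad(0\log0=0).
\end{align*}
\end{itemize}
\end{defi}

A smooth solution with positive fractions is a weak solution. One takes for $\mu_t$ the image of the area measure under $x\mapsto(x,\nu,u,\phi)$, and (W5) is then an equality. Conversely, suppose that $\mu_t$ has this form and that the objects are smooth. Then (W2) says that $H$ is the mean curvature, $g=\nabla_\Gamma H$ and $p_i=\nabla_\Gamma u_i$, while (W3) and (W4) give~\eqref{eq:sys}.

Three consequences of (W1) will be used. Taking $F=(\sum_ic_i-1)U(x)$ gives $\sum_i\nabla u_i=0$. Taking $F=\dive(\zeta\Omega)$ shows that the first identity in~\eqref{eq:stokes} holds for $\mu_t$. Taking $F=F(x)$ shows that the $x$-marginal of $\mu_t$ dominates the area measure of the reduced boundary of $E_t$. We call
$$
\mathfrak e(t):=\mu_t(Z)-\Per(E_t)\ge0
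$$
the \emph{hidden area}. It accounts for closed cracks and for sheets of zero thickness.

\subsubsection{Energy bounds}

The production $\cP$ equals $\int\sum_iq_i(\log c_i+H)\,d\mu_t$ and has no sign. Young's inequality gives
\begin{equation}\label{eq:P}
\cP\le-\frac\kappa2\int H^2d\mu_t+C\mu_t(Z).
\end{equation}
By (W5), \eqref{eq:coercive} and Gronwall's lemma, every weak solution satisfies
\begin{equation}\label{eq:bounds}
\operatorname*{ess\,sup}_{t\le T}\mu_t(Z)+\int_0^T\Big(\sum_i\int_{E_t}u_i|\lambda_i|^2+\int\Big(H^2+\sum_i\frac{|j_i|^2}{c_i}\Big)d\mu_t\Big)dt\le C_T .
\end{equation}
Here $C_T$ depends only on $T$, $Q$, the coefficients and an upper bound for $\cF^0$.

The constant $\kappa$ may be arbitrarily small, but we need it to be positive. On a union of small balls with constant composition, $\cD$ vanishes while $\int H$ is arbitrarily large compared with the perimeter.

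\subsection{Theoretical results}

\subsubsection{Global in time existence of weak solutions}

\begin{theorem}\label{th:existence}
Let $d\ge2$, $n\geq1$ and $\eta>0$. For every set $E_0\subset Q$ of finite perimeter and every measurable $u^0:E_0\to\Sigma$, system~\eqref{eq:sys} has a weak solution on $\R_+$ such that
$$
\Per(E_t)\le\mu_t(Z)\le\Per(E_t)+\eta\qquad\text{for almost all }t>0 .
$$
\end{theorem}

No closeness is assumed among the $K_{il}$ or among the $D_i$, and some species may be absent initially. The proof is given in Section~\ref{sec:pfex}.

\subsubsection{Stability and weak-strong uniqueness}

A \emph{smooth solution} on $[0,T]$ is a solution $(E^*,u^*,I^*)$ of~\eqref{eq:sys}, with smooth sources $S^*$, that has the following properties. The $\Gamma_t^*$ form a smooth family of non-empty embedded hypersurfaces. The fractions $u^*_i$ are positive on $\overline{E^*_t}$. The functions $u^*$ and $I^*$ extend smoothly to $[0,T]\times Q$ and $[0,T]\times Q\times\bS$.

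The condition on $I^*$ excludes sharp shadows in the smooth solution, though not in the weak one. By~\eqref{eq:ray}, it holds for a layer between two smooth graphs when emission is confined to a compact set of directions steeper than the graphs.

We fix such extensions, with $u^*$ positive and $\Sigma$-valued on all of $Q$. Let $s$ be the signed distance to $\Gamma^*_t$, negative in $E^*_t$. Choose $\delta\in(0,1)$ such that $s$ is smooth on $\{|s|<2\delta\}$. Define
$$
\xi:=a(s)\nabla s,\qquad\vartheta:=b(s).
$$
Here $a\in C_c^\infty(-2\delta,2\delta)$ equals $1-s^2$ for $|s|\le\delta$ and lies in $[0,1-\delta^2]$ elsewhere. The function $b$ is smooth, odd and non-decreasing, equals $s$ near $0$, and is constant for $s\ge\delta$. With $h(c|u^*):=\sum_ic_i\log(c_i/u_i^*)\ge\frac12|c-u^*|^2$, set
$$
\cR(t):=\int_{E_t}h(u|u^*)+\int(1-\xi\cdot\nu)\,d\mu_t,\qquad\cV(t):=\int_Q(\chi-\chi^*)\vartheta=\int_{E_t\triangle E_t^*}|\vartheta| .
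$$
In $\cR(0)$, the surface integral is taken over the reduced boundary of $E_0$.

\begin{theorem}\label{th:stability}
Let $(E^*,u^*,I^*)$ be a smooth solution on $[0,T]$. There is a constant $C$, depending only on this solution, its extensions and the coefficients, such that every weak solution with sources $S$ satisfies, for almost all $t\le T$,
$$
\cR(t)+\cV(t)\le C\Big(\cR(0)+\cV(0)+\int_0^T\|S-S^*\|^2_{L^2(Q\times\bS)}\,dt'\Big).
$$
If the initial data and the sources coincide, then $\rho=\chi^*u^*$ on $[0,T]$ and the hidden area vanishes for almost all $t\leq T$.
\end{theorem}

This applies to any smooth positive solution of~\eqref{eq:1D} with smooth non-negative fluxes, once the torus is tall enough. Indeed, such fluxes are produced by steep beams emitted from a layer above the film, and symmetrically below it. The one-dimensional model thus describes every $d$-dimensional solution with nearby data, including solutions that contain small voids or overhangs. The proof is given in Section~\ref{sec:pfstab}.

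\subsubsection{Optimization of the sources}

Fix $T>0$, an initial datum and a target $\rho_{\rm opt}\in L^2(Q;\R^{n+1})$, which encodes both a shape and a composition. Let $\Xi$ be a non-empty set of sources that is compact for locally uniform convergence.

\begin{prop}\label{prop:opt}
The cost $\|\rho(T)-\rho_{\rm opt}\|_{L^2(Q)}^2$ attains its minimum among all pairs formed by $S\in\Xi$ and a weak solution with sources $S$.
\end{prop}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th:existence}}\label{sec:pfex}

We first solve an approximate problem in which the film stays smooth. We then derive uniform bounds and pass to the limit. A last step reduces the hidden area.

\subsubsection{Step 1: Approximate problem}

Let $X_N$ be the space of trigonometric polynomials of degree at most $N$. For $w\in\R^n$, let $u(w)$ be the point of $\Sigma$ such that $w_i=\log(u_i/u_0)$ for $1\le i\le n$. Choose:
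\begin{itemize}
\item smooth open sets $E_0^N$ with $|E_0^N\triangle E_0|\to0$ and $\Per(E_0^N)\to\Per(E_0)$, see~\cite[Theorem~3.42]{AFP};
\item functions $w^{0,N}\in X_N^n$ with $u(w^{0,N})\to u^0$ in $L^1(E_0)$;
\item numbers $\epsilon=\epsilon_N\to0$ with $\epsilon\|w^{0,N}\|^2\to0$.
\end{itemize}
Here $\|\cdot\|$ is the norm of $L^2(Q)$. A time step $\tau>0$ will be chosen in Step~2. The index $N$ is omitted until Step~3.

The unknowns are $w(t)\in X_N^n$, a vector field $U(t)$ and an antisymmetric field $\Omega(t)$, both with entries in $X_N$. Let $\Psi_t$ be the flow of $W:=U+\dive\Omega$. Set $E_t:=\Psi_t(E^N_0)$ and $u:=u(w)$.

For $m\tau\le t<(m+1)\tau$, let $I_i(t)$ be given by~\eqref{eq:ray} for the set $E_{m\tau}$ and the source $S_i(m\tau)$. On $\Gamma_t$, define
$$
\iota_i(t,x,\sigma):=I_i\big(t,\Psi_{m\tau}\circ\Psi_t^{-1}(x),\sigma\big),\qquad\phi_i:=\int_\bS\iota_i(\sigma\cdot\nu)_-\,d\sigma,
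$$
$$
H:=\frac{\Phi-U\cdot\nu}{\kappa},\quad g:=-\frac{\Omega\nu+\nabla_\Gamma\overline D}{\overline D},\quad j_i:=-D_i(\nabla_\Gamma u_i+u_ig),\quad q_i:=\phi_i-\kappa Hu_i .
$$
In this scheme $H$ is defined by this formula, and it is not the curvature of $\Gamma_t$. The definitions give
\begin{equation}\label{eq:sums}
\sum_ij_i=\Omega\nu,\qquad\sum_iq_i=U\cdot\nu,\qquad g=-\sum_ij_i/D_i,\qquad p_i=\nabla_\Gamma u_i .
\end{equation}

We impose $w(0)=w^{0,N}$ and the following equations, for all $\widetilde U$ and antisymmetric $\widetilde\Omega$ with entries in $X_N$, all $\zeta\in X_N$ and all $1\le i\le n$:
\begin{align}
\int_{\Gamma_t}H\,\widetilde U\cdot\nu&=\int_{\Gamma_t}\Pi:\nabla\widetilde U+\epsilon\int_QU\cdot\widetilde U,\label{eq:A1}\\
\int_{\Gamma_t}g\cdot\widetilde\Omega\nu&=\int_{\Gamma_t}\Pi:\nabla\dive\widetilde\Omega+\epsilon\int_Q\Omega:\widetilde\Omega,\label{eq:A2}\\
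\frac d{dt}\Big(\int_{E_t}u_i\zeta+\epsilon\int_Qw_i\zeta\Big)&=\int_{E_t}J_i\cdot\nabla\zeta+\int_{\Gamma_t}(j_i\cdot\nabla\zeta+q_i\zeta).\label{eq:A3}
\end{align}
The total mass balance holds for \emph{every} smooth $\zeta(t,x)$. Indeed, the transport theorem, \eqref{eq:stokes} and~\eqref{eq:sums} give
\begin{equation}\label{eq:A4}
\frac d{dt}\int_{E_t}\zeta=\int_{E_t}\partial_t\zeta+\int_{\Gamma_t}\sum_{i=0}^n(j_i\cdot\nabla\zeta+q_i\zeta).
\end{equation}
Let $\mu_t$ be the image of the area measure of $\Gamma_t$ under $x\mapsto(x,\nu,u,\phi)$, and let $\lambda_i:=\nabla\log u_i$.

\begin{lem}\label{lem:scheme}
Problem~\eqref{eq:A1}--\eqref{eq:A3} has a solution on $\R_+$, and
\begin{equation}\label{eq:energyN}
\frac d{dt}\Big(\cF+\frac\epsilon2\|w\|^2\Big)+\cD+\epsilon\big(\|U\|^2+\|\Omega\|^2\big)=\cP .
\end{equation}
\end{lem}

The lemma is proved in Section~\ref{sec:pflem}.

\subsubsection{Step 2: Uniform bounds}

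By~\eqref{eq:energyN}, \eqref{eq:P} and Gronwall's lemma, the bound~\eqref{eq:bounds} holds uniformly in $N$ and $\tau$. So does
\begin{equation}\label{eq:epsbounds}
\epsilon\sup_{t\le T}\|w\|^2+\epsilon\int_0^T\big(\|U\|^2+\|\Omega\|^2\big)\le C_T .
\end{equation}
Since $X_N$ has finite dimension, $\int_0^N\|W\|_{C^1}^2\,dt$ is bounded by a constant that depends on $N$ but not on $\tau$. We can therefore choose $\tau=\tau_N\le1/N$ so that $\int\|W\|_{C^1}\,dt\le1/N$ on each time step contained in $[0,N]$. On bounded time intervals, it follows that
\begin{equation}\label{eq:close}
\|\Psi_t\circ\Psi_{m\tau}^{-1}-\mathrm{id}\|_{C^1}+|E_t\triangle E_{m\tau}|\le C_T/N\qquad\text{for }m\tau\le t<(m+1)\tau .
\end{equation}

By Lemma~\ref{lem:ray} in the Appendix, (W3) holds exactly at the times $m\tau$. The map $\Psi_t\circ\Psi_{m\tau}^{-1}$ multiplies the vector area element by the cofactor matrix of its differential, which is $\mathrm{Id}+O(1/N)$. We use this together with~\eqref{eq:close} and the uniform continuity of $S$. At all times, the two integral relations of (W3) then hold up to errors that tend to zero locally uniformly in $t$, and $\|\chi I_i\|_{L^1}\to0$. The relation between $\phi_i$ and $\iota_i$ holds exactly.

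\subsubsection{Step 3: The limit $N\to+\infty$}\label{sec:limit}

Subsequences are extracted without relabeling, and a diagonal argument takes care of $T\to\infty$.

\emph{Bulk quantities.} Let $\zeta$ be a trigonometric polynomial and $N$ be large. By~\eqref{eq:bounds}, the right-hand sides of~\eqref{eq:A3} and~\eqref{eq:A4} are bounded in $L^2(0,T)$. By~\eqref{eq:epsbounds}, $\epsilon\int w_i\zeta\to0$ uniformly on $[0,T]$. The Arzel\`a--Ascoli theorem gives $\rho^N(t)\rightharpoonup\rho(t)$ in $L^2(Q)$ for every $t$, with $\rho$ weakly continuous and $\rho(0)=\mathbf 1_{E_0}u^0$.

The perimeters are bounded, so $\chi^N(t)=\sum_i\rho_i^N(t)$ converges in $L^1$ to the characteristic function of a set $E_t$, for every $t$. Hence $\rho=\chi u$ with $u\in\Sigma$. Moreover, the total variation of $\rho^N_i(t)$ satisfies
$$
|D\rho_i^N|(Q)\le\int_{E^N_t}|\nabla u_i^N|+\mu_t^N(Z),
$$
which is bounded in $L^2(0,T)$. Mollifying in space at scale $r$ thus changes $\rho^N$ by $O(r)$ in $L^1((0,T)\times Q)$. The mollified functions converge pointwise. Therefore $\rho^N\to\rho$ in $L^1$, and we may assume that the convergence holds almost everywhere.

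The fields $a_i^N:=\sqrt{\rho_i^N}\,\lambda_i^N$ converge weakly in $L^2$ to some $a_i$. Set $\lambda_i:=a_i/\sqrt{\rho_i}$ where $\rho_i>0$, and $\lambda_i:=0$ elsewhere. Then
$$
\chi^N\nabla u_i^N=\sqrt{\rho_i^N}\,a_i^N\rightharpoonup\chi\nabla u_i,\qquad\chi^NJ_i^N\rightharpoonup\chi J_i\qquad\text{in }L^2 .
$$
Also, $\sqrt{\rho_l^N}a_i^N-\sqrt{\rho_i^N}a_l^N$ converges weakly to $\sqrt{\rho_l}\,a_i-\sqrt{\rho_i}\,a_l$. The squared norm of this limit is at least $\rho_i\rho_l|\lambda_i-\lambda_l|^2$ pointwise. So the bulk part of $\cD$ is lower semicontinuous.

\emph{Surface quantities.} As $Z$ is compact, $\mu^N\rightharpoonup\mu$. The bound on $\mu^N_t(Z)$ gives $\mu=dt\otimes\mu_t$ with $\mu_t(Z)$ locally bounded. Apply Lemma~\ref{lem:lsc} to the pairs $(\mu^N,H^N)$, $(c_i\mu^N,j_i^N/c_i)$ and $(\mu^N\otimes d\sigma,\iota_i^N)$. This gives
$$
H^N\mu^N\rightharpoonup H\mu,\qquad j_i^N\mu^N\rightharpoonup j_i\mu,\qquad\iota_i^N\mu^N\otimes d\sigma\rightharpoonup\iota_i\,\mu\otimes d\sigma .
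$$
The integrals of $H^2$, $|j_i|^2/c_i$ and $\iota_i^2$ against continuous non-negative weights are lower semicontinuous. The constraints $j_i\cdot\nu=0$ and $0\le\iota_i\le M$ are preserved. The quantities $g$, $p_i$ and $q_i$ are affine in $(H,j)$ with coefficients continuous on $Z$, so the corresponding measures converge too. Finally, $I_i^N\rightharpoonup I_i$ weakly-$*$ in $L^\infty$.

\emph{The equations.} We multiply each relation by a continuous compactly supported function $\theta(t)\ge0$ and integrate in time. After passing to the limit, separability of the spaces of test functions yields the relation for almost all $t$.
\begin{itemize}
\item (W1) holds for each $N$ by the divergence theorem. It passes to the limit because $\rho^N$ converges almost everywhere and $\chi^N\nabla u^N$ converges weakly.
\item For fixed polynomial test fields, the $\epsilon$-terms in~\eqref{eq:A1} and~\eqref{eq:A2} are $O(\sqrt\epsilon)$ in $L^2(0,T)$. This gives the first identity of (W2) and $\int g\cdot\Omega\nu\,d\mu_t=\int\Pi:\nabla\dive\Omega\,d\mu_t$, hence the second identity. The third holds for each $N$ by~\eqref{eq:stokes} and~\eqref{eq:sums}.
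\item The identities of (W3) are linear in $I_i$, $\iota_i\mu$ and $\mu$, and $\chi^NI^N_i\rightharpoonup\chi I_i$. The inequality follows from the lower semicontinuity of the two quadratic terms.
\item (W4) follows from~\eqref{eq:A3} for $i\geq1$, and then from~\eqref{eq:A4} for $i=0$. Smooth test functions are reached by density.
\item For (W5), integrate~\eqref{eq:energyN} from $0$ to $t$ and drop the non-negative $\epsilon$-terms on the left. The initial term converges to $\cF^0$, and $\int\theta\cF^N\to\int\theta\cF$. The terms $\cD^N$ and $\cP^N$ carry the weight $\int_t^\infty\theta$. We have seen that $\cD$ and $\int H^2d\mu_t$ are lower semicontinuous. The term $H(\Phi-\kappa h(c))$ converges. The function $\sum_i\phi_i\log c_i$ is the decreasing limit of the continuous functions $\sum_i\phi_i\log(c_i+r)$ as $r\downarrow0$, so its integral is upper semicontinuous.
\end{itemize}
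The limit is therefore a weak solution.

\subsubsection{Step 4: Reduction of the hidden area}

Set $F(t):=\int_Q\sum_i\rho_i\log\rho_i+\Per(E_t)$, so that $\cF=F+\mathfrak e$. The function $F$ is lower semicontinuous, because $\rho$ is weakly continuous and $\rho\log\rho$ is convex.

Start with $t_0=0$. Given $t_m$ and the state $\rho(t_m)$, take a weak solution on $[t_m,\infty)$ issued from this state. Let $t_{m+1}$ be the essential infimum of the times $t>t_m$ at which $\mathfrak e(t)>\eta$. If $t_{m+1}=\infty$, we stop. Otherwise, let $t\to t_{m+1}$ along times at which (W5) holds and $\mathfrak e(t)>\eta$. We obtain
\begin{equation}\label{eq:drop}
F(t_{m+1})+\eta+\int_{t_m}^{t_{m+1}}(\cD-\cP)\le F(t_m).
\end{equation}
In particular $t_{m+1}>t_m$, and $E_{t_{m+1}}$ has finite perimeter. We restart from $\rho(t_{m+1})$.

By~\eqref{eq:drop}, any finite concatenation of these pieces is a weak solution, so it satisfies~\eqref{eq:bounds}. Summing~\eqref{eq:drop} and using~\eqref{eq:P} gives $m\eta\le C_T$ whenever $t_m\le T$. Thus each bounded interval contains finitely many restarts. The full concatenation is a global weak solution with $\mathfrak e\le\eta$ almost everywhere. \qed

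\subsubsection{Proof of Lemma~\ref{lem:scheme}}\label{sec:pflem}

On each time step, we regard $(\Psi,w)$ as the state, with $\Psi$ in the open set of $C^1$ diffeomorphisms of $Q$ homotopic to the identity. Pull all integrals back to $E^N_0$ and $\partial E^N_0$. They then involve only $\Psi$, $\nabla\Psi$ and $w$, since the pull-back of $\iota_i$ is a fixed bounded Borel function during the step.

Equations~\eqref{eq:A1} and~\eqref{eq:A2} are linear systems for $U$ and $\Omega$. Their bilinear forms are
$$
\epsilon\int_QU\cdot\widetilde U+\frac1\kappa\int_{\Gamma_t}(U\cdot\nu)(\widetilde U\cdot\nu),\qquad\epsilon\int_Q\Omega:\widetilde\Omega+\int_{\Gamma_t}\frac{\Omega\nu\cdot\widetilde\Omega\nu}{\overline D},
$$
and both are positive definite. In~\eqref{eq:A3}, the form acting on $\partial_tw$ is
$$
\epsilon\int_Q\partial_tw\cdot\widetilde w+\int_{E_t}\sum_{i,l=1}^n(u_i\delta_{il}-u_iu_l)\,\partial_tw_l\,\widetilde w_i,
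$$
which is also positive definite. So $U$, $\Omega$ and $\partial_tw$ are locally Lipschitz functions of the state. Together with $\partial_t\Psi=W\circ\Psi$, this is an ordinary differential equation in a Banach space, and it has a local solution. Since $\Psi_t$ is the flow of a field that is smooth in space, $E_t$ is smooth.

Test~\eqref{eq:A3} with $w_i(t)$, sum over $1\le i\le n$, and add~\eqref{eq:A4} with $\zeta=\log u_0$. We use $w_i=\log u_i-\log u_0$, $\sum_{i=0}^nu_i\partial_t\log u_i=0$ and $\sum_{i=0}^nJ_i=0$. The result is
$$
\frac d{dt}\Big(\int_{E_t}h(u)+\frac\epsilon2\|w\|^2\Big)=\sum_{i=0}^n\Big(\int_{E_t}J_i\cdot\lambda_i+\int_{\Gamma_t}\big(j_i\cdot\nabla_\Gamma\log u_i+q_i\log u_i\big)\Big).
$$
Next take $\widetilde U=U$ in~\eqref{eq:A1} and $\widetilde\Omega=\Omega$ in~\eqref{eq:A2}. With~\eqref{eq:sums}, this gives
$$
\frac d{dt}\Per(E_t)=\int_{\Gamma_t}\Pi:\nabla W=\sum_{i=0}^n\int_{\Gamma_t}(j_i\cdot g+q_iH)-\epsilon\big(\|U\|^2+\|\Omega\|^2\big).
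$$
Since $\nabla_\Gamma\log u_i+g=-j_i/(D_iu_i)$, the sum of the two identities is~\eqref{eq:energyN}.

Hence~\eqref{eq:epsbounds} holds on the interval of existence. On bounded intervals, $w$ and $\int\|W\|_{C^1}dt$ are bounded, and so are $\Psi_t$ and $\Psi_t^{-1}$ in $C^1$. The right-hand side of the differential equation is bounded on such sets. The solution therefore extends to the end of each time step, and thus to $\R_+$. \qed

\subsection{Proof of Theorem~\ref{th:stability}}\label{sec:pfstab}

Starred quantities refer to the smooth solution. By~\eqref{eq:bc}, $\phi_i^*$ is smooth on $\Gamma^*$, and we extend it smoothly to $[0,T]\times Q$. Constants are independent of the weak solution. All estimates are made at a fixed time at which (W1)--(W3) hold.

\subsubsection{Step 1: Comparison fields and error terms}

Set $\ell_i:=\log u_i^*$, $\widehat H:=\dive\xi$ and $m_i:=\ell_i+\widehat H$. Define
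$$
\Omega_i:=-D_i(\nabla m_i\otimes\xi-\xi\otimes\nabla m_i),\qquad B_i:=\dive(u_i^*\Omega_i),\qquad\Omega^*:=\sum_iu_i^*\Omega_i,
$$
$$
U^*:=(\Phi^*-\kappa\widehat H)\,\xi,\qquad W^*:=U^*+\dive\Omega^* .
$$
On $\Gamma^*_t$ we have $\xi=\nu^*$, $\widehat H=H^*$ and $u_i^*\Omega_i\xi=j_i^*$. By~\eqref{eq:stokes}, $B_i\cdot\xi=-\dive_\Gamma j_i^*$ there. Thus~\eqref{eq:bc} and its sum over $i$ read
\begin{equation}\label{eq:bcstar}
(J_i^*+B_i)\cdot\xi+\phi_i^*=u_i^*(V^*+\kappa\widehat H),\qquad W^*\cdot\xi=V^*\qquad\text{on }\Gamma_t^* .
\end{equation}

Let $\omega:=|\nu-\xi|+|\vartheta|$. The identity $1-\xi\cdot\nu=\frac12|\nu-\xi|^2+\frac12(1-|\xi|^2)$ shows that $1-\xi\cdot\nu$ is comparable to $\omega^2$. A Lipschitz function of $(x,\nu)$ that vanishes when $x\in\Gamma_t^*$ and $\nu=\xi$ is $O(\omega)$. In particular,
\begin{equation}\label{eq:Omi}
\Omega_i\nu=-D_i\Pi\nabla m_i+O(\omega).
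\end{equation}

Set $y_i:=u_i/u_i^*-1$ in $E_t$, and $y_i:=c_i/u_i^*-1$ on $Z$. Then $y$ is bounded and $\sum_iu_i^*y_i=0$. With $\beta_i:=\lambda_i-\nabla\ell_i$, the gradient of $y_i$ in the sense of (W1) is $\nabla y_i=u_i\beta_i/u_i^*$. On $Z$, define
$$
r_i:=-j_i/D_i-c_i\Pi\nabla m_i,\qquad e:=\omega+|y|+|\phi-\phi^*|,\qquad f:=|r|+|H-\widehat H| .
$$
Finally, set
$$
\cI:=\int_{E_t}|\nabla y|^2+\int f^2\,d\mu_t,\qquad\cG:=\cR+\cV+\|S-S^*\|_{L^2(Q\times\bS)}^2 .
$$
We write $\mathcal N$ for any quantity such that, for every $\gamma>0$, $|\mathcal N|\le\gamma\cI+C_\gamma\cG$. The next two lemmas are proved in Section~\ref{sec:pflem2}.

\begin{lem}[Stability of shadowing]\label{lem:shadow}
$\displaystyle\int|\phi-\phi^*|^2\,d\mu_t\le C\cG$.
\end{lem}

\begin{lem}\label{lem:transport}
$\displaystyle\Big|\int\big(\Pi:\nabla W^*-\widehat H\,W^*\cdot\nu-\partial_t\xi\cdot\nu\big)\,d\mu_t\Big|\le C\cR$.
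\end{lem}

A substitute for the trace inequality follows from (W1) with $F=|y|^2\xi$:
$$
\int|y|^2d\mu_t=\int|y|^2(1-\xi\cdot\nu)\,d\mu_t+\int_{E_t}\dive(|y|^2\xi)\le C\cR+C\int_{E_t}|y|\,(|y|+|\nabla y|).
$$
We have $\int_{E_t}|y|^2\le C\cR$. Young's inequality and Lemma~\ref{lem:shadow} then give
\begin{equation}\label{eq:negl}
\int_{E_t}|y|\,(|y|+|\nabla y|)=\mathcal N,\qquad\int e\,(e+f)\,d\mu_t=\mathcal N .
\end{equation}

\subsubsection{Step 2: The relative energy}

By (W1), $\cR=\cF-\sum_i\int_Q\rho_im_i$. Subtract from (W5) the identities (W4) with $\zeta=m_i$. Using $\sum_iJ_i=0$, we get for almost all $t$
\begin{equation}\label{eq:rel}
\cR(t)\le\cR(0)+\int_0^t\Big(T_1+T_2+T_3-\int\partial_t\xi\cdot\nu\,d\mu_{t'}\Big)dt',
\end{equation}
where
\begin{align*}
T_1&:=-\int_{E_t}\Big(\frac12\sum_{i\neq l}K_{il}u_iu_l|\lambda_i-\lambda_l|^2+\sum_i(J_i\cdot\nabla\ell_i+u_i\partial_t\ell_i)\Big),\\
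T_2&:=-\int\sum_i\Big(\frac{|j_i|^2}{D_ic_i}+j_i\cdot\nabla m_i\Big)d\mu_t,\\
T_3&:=\int\sum_iq_i(\log c_i+H-m_i)\,d\mu_t .
\end{align*}
Below, $c_0$ denotes a positive constant.

\medskip
\emph{Bulk diffusion.} By the symmetry of $K$, the terms of $T_1$ without $\partial_t\ell$ have integrand
$$
-\frac12\sum_{i\neq l}K_{il}u_iu_l|\beta_i-\beta_l|^2-\sum_{i\neq l}K_{il}u_iu_l\,\beta_i\cdot(\nabla\ell_i-\nabla\ell_l).
$$
Since $\sum_iu_i\beta_i=-\sum_iy_i\nabla u_i^*$, inequality~\eqref{eq:coercive} bounds the first sum from above by $-c_0|\nabla y|^2+C|y|^2$. Since $u_i\beta_i=u_i^*\nabla y_i$ and $u_l=u_l^*(1+y_l)$, the second sum, with its sign, equals $\sum_i\nabla y_i\cdot J_i^*+O(|y||\nabla y|)$. Also $\sum_iu_i\partial_t\ell_i=\sum_iy_i\partial_tu_i^*$. Applying (W1) to $F=\sum_iy_iJ_i^*$ yields
$$
T_1\le-c_0\int_{E_t}|\nabla y|^2+\int\sum_iy_iJ_i^*\cdot\nu\,d\mu_t-\int_{E_t}\sum_iy_i(\partial_tu_i^*+\dive J_i^*)+\mathcal N .
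$$
The residual $\partial_tu_i^*+\dive J_i^*$ vanishes in $E_t^*$ and is $O(|\vartheta|)$ elsewhere. Its contribution is $O(\cV)$. Hence
\begin{equation}\label{eq:T1}
T_1\le-c_0\int_{E_t}|\nabla y|^2+\int\sum_iy_iJ_i^*\cdot\nu\,d\mu_t+\mathcal N .
\end{equation}

\emph{Surface diffusion.} As $j_i$ is tangent,
$$
\frac{|j_i|^2}{D_ic_i}+j_i\cdot\nabla m_i=D_i\frac{|r_i|^2}{c_i}+D_i\,r_i\cdot\Pi\nabla m_i .
$$
Both sides vanish where $c_i=0$. By~\eqref{eq:Omi},
$$
T_2\le-c_0\int|r|^2d\mu_t+\int\sum_ir_i\cdot\Omega_i\nu\,d\mu_t+\mathcal N .
$$
Let $g':=g-\Pi\nabla\widehat H$. Then $r_i=p_i-c_i\Pi\nabla\ell_i+c_ig'$. Summing over $i$ gives $g'=\sum_ir_i+\Pi\sum_iy_i\nabla u_i^*=O(e+f)$. Since $\Omega_i\nu$ is tangent, it follows that
$$
\sum_ir_i\cdot\Omega_i\nu=\sum_i(p_i-c_i\nabla\ell_i)\cdot\Omega_i\nu+(g-\nabla\widehat H)\cdot\Omega^*\nu+O\big(e(e+f)\big).
$$
By antisymmetry, $B_i\cdot\nu=u_i^*(\dive\Omega_i\cdot\nu-\nabla\ell_i\cdot\Omega_i\nu)$. By (W1), $\int B_i\cdot\nu\,d\mu_t=0$. So (W2) gives
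$$
\int(p_i-c_i\nabla\ell_i)\cdot\Omega_i\nu\,d\mu_t=\int(1+y_i)B_i\cdot\nu\,d\mu_t=\int y_iB_i\cdot\nu\,d\mu_t .
$$
We treat the term $(g-\nabla\widehat H)\cdot\Omega^*\nu$ with (W2) and~\eqref{eq:stokes}, and obtain
\begin{equation}\label{eq:T2}
T_2\le-c_0\int|r|^2d\mu_t+\int\Big(\sum_iy_iB_i\cdot\nu+(H-\widehat H)\dive\Omega^*\cdot\nu\Big)d\mu_t+\mathcal N .
\end{equation}

\emph{Deposition and evaporation.} The integrand of $T_3$ is
$$
\sum_i\phi_i\log(1+y_i)-\kappa H\,h(c|u^*)+(\Phi-\kappa H)(H-\widehat H).
$$
The first term is at most $\sum_i\phi_iy_i=\sum_i\phi_i^*y_i+O(e^2)$. The second is $O(e(e+f))$, because $0\le h(c|u^*)\le|y|^2$ and $y$ is bounded. For the third, we use
\begin{equation}\label{eq:Ustar}
\Phi-\kappa H=U^*\cdot\nu-\kappa(H-\widehat H)+O(e).
\end{equation}
Therefore
\begin{equation}\label{eq:T3}
T_3\le-\kappa\int|H-\widehat H|^2d\mu_t+\int\Big(\sum_i\phi_i^*y_i+(H-\widehat H)\,U^*\cdot\nu\Big)d\mu_t+\mathcal N .
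\end{equation}

\emph{Cancellation of the linear terms.} Add~\eqref{eq:T1}, \eqref{eq:T2} and~\eqref{eq:T3}. The terms linear in $y$ have integrand
$$
\sum_iy_i\big[(J_i^*+B_i)\cdot\nu+\phi_i^*\big].
$$
By~\eqref{eq:bcstar}, the bracket equals $u_i^*(W^*\cdot\xi+\kappa\widehat H)+O(\omega)$. Since $\sum_iu_i^*y_i=0$, the integrand is $O(e^2)$.

The other remaining term is $\int(H-\widehat H)\,W^*\cdot\nu\,d\mu_t$. By (W2) and Lemma~\ref{lem:transport}, it equals $\int\partial_t\xi\cdot\nu\,d\mu_t+O(\cR)$. Thus~\eqref{eq:rel} becomes
\begin{equation}\label{eq:Rfinal}
\cR(t)\le\cR(0)+\int_0^t(-c_0\cI+\mathcal N).
\end{equation}

\subsubsection{Step 3: The volume error and conclusion}

Let $j:=\sum_ij_i$. Sum (W4) over $i$ with $\zeta=\vartheta$. Since $\vartheta=0$ on $\Gamma_t^*$, we have $\frac d{dt}\int\chi^*\vartheta=\int\chi^*\partial_t\vartheta$, and so
$$
\frac{d\cV}{dt}=\int_Q(\chi-\chi^*)\partial_t\vartheta+\int\big(j\cdot\nabla\vartheta+(\Phi-\kappa H)\vartheta\big)\,d\mu_t .
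$$
By~\eqref{eq:Omi} and the definition of $r_i$, $j-\Omega^*\nu$ is a tangent field of size $O(e+f)$. Moreover $\Pi\nabla\vartheta=O(\omega)$ and $|\vartheta|\le\omega$. With~\eqref{eq:Ustar}, the surface integral equals
$$
\int\big(\Omega^*\nu\cdot\nabla\vartheta+\vartheta\,U^*\cdot\nu\big)d\mu_t+\mathcal N=\int\vartheta\,W^*\cdot\nu\,d\mu_t+\mathcal N=\int_Q(\chi-\chi^*)\dive(\vartheta W^*)+\mathcal N .
$$
Here we used~\eqref{eq:stokes}, (W1) and $\int\chi^*\dive(\vartheta W^*)=0$. The function $\partial_t\vartheta+\dive(\vartheta W^*)$ vanishes on $\Gamma_t^*$ by~\eqref{eq:bcstar}, so it is $O(|\vartheta|)$. Hence $d\cV/dt=\mathcal N$.

Add this to~\eqref{eq:Rfinal} and take $\gamma$ small. For almost all $t$,
$$
\cR(t)+\cV(t)\le\cR(0)+\cV(0)+C\int_0^t\cG .
$$
Gronwall's lemma gives the stability estimate.

If the data coincide, then $\cR=\cV=0$ almost everywhere. Hence $\rho=\chi^*u^*$, at all times by weak continuity. For almost all $t$, we also get $\mu_t(Z)=\int\xi\cdot\nu\,d\mu_t=\int_{E_t^*}\dive\xi=\Per(E_t^*)$. \qed

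\subsubsection{Proofs of Lemmas~\ref{lem:shadow} and~\ref{lem:transport}}\label{sec:pflem2}

\begin{proof}[Proof of Lemma~\ref{lem:shadow}]
Fix a species and drop its index. For each $\sigma$, (W1) with $F=\frac12(I^*)^2\sigma$ gives
$$
\frac12\int(I^*)^2(\sigma\cdot\nu)_-\,d\mu_t=\frac12\int(I^*)^2(\sigma\cdot\nu)_+\,d\mu_t+\int_Q(1-\chi)\,I^*\sigma\cdot\nabla I^* .
$$
Integrate in $\sigma$, add the inequality of (W3), and subtract the identity of (W3) with $\zeta=I^*$. Set $\varrho:=\sigma\cdot\nabla I^*+\alpha I^*-S^*$. Since $\chi I=0$, we find
\begin{multline*}
\frac12\iint(\iota-I^*)^2(\sigma\cdot\nu)_-\,d\mu_t\,d\sigma\le\frac12\iint(I^*)^2(\sigma\cdot\nu)_+\,d\mu_t\,d\sigma\\
+\iint(1-\chi)\big[(I-I^*)(S-S^*-\varrho)-\alpha(I-I^*)^2\big]\,dx\,d\sigma .
\end{multline*}
The residual $\varrho$ vanishes outside $E_t^*$ and is $O(|\vartheta|)$ inside, and $I-I^*$ is bounded. The last integral is thus at most $C\cV+\|S-S^*\|^2_{L^2}/(4\alpha)$.

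We claim that $|I^*(x,\sigma)|\le C\omega$ whenever $\sigma\cdot\nu>0$. This is clear if $|s|\ge\delta$. Otherwise, let $x'$ be the projection of $x$ on $\Gamma^*_t$. Then $|x-x'|+|\nu-\nu^*(x')|\le C\omega$. Take a planar rotation that maps $\nu$ to $\nu^*(x')$. It maps $\sigma$ to a direction $\sigma'$ with $|\sigma-\sigma'|\le C\omega$ and $\sigma'\cdot\nu^*(x')>0$. The boundary condition in~\eqref{eq:vapor} gives $I^*(x',\sigma')=0$, and the claim follows because $I^*$ is Lipschitz. Consequently,
$$
\iint(\iota-I^*)^2(\sigma\cdot\nu)_-\,d\mu_t\,d\sigma\le C\cG .
$$
Finally, $\int_\bS I^*(\sigma\cdot\nu)_-d\sigma-\phi^*$ is Lipschitz in $(x,\nu)$ and vanishes when $x\in\Gamma_t^*$ and $\nu=\xi$. Therefore
$$
\phi-\phi^*=\int_\bS(\iota-I^*)(\sigma\cdot\nu)_-\,d\sigma+O(\omega).
$$
The Cauchy--Schwarz inequality ends the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transport}]
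Write $W=W^*$, $(\nabla W)_{ab}=\partial_bW_a$ and $\mathrm D_t:=\partial_t+W\cdot\nabla$. By (W1), we may add to the integrand the quantity $\nu\cdot\dive(W\otimes\xi-\xi\otimes W)$, whose integral is zero. The integrand becomes
$$
(1-\xi\cdot\nu)\dive W-\nu\cdot\nabla W(\nu-\xi)-\nu\cdot\mathrm D_t\xi .
$$
Up to $O(\omega^2)$, this is
$$
-(\nu-\xi)\cdot\big(\mathrm D_t\xi+(\nabla W)^T\xi\big)-\tfrac12\mathrm D_t|\xi|^2 .
$$
It suffices to consider $|s|<\delta$, since $\omega$ is bounded below elsewhere. By~\eqref{eq:bcstar}, $\mathrm D_ts=0$ on $\Gamma^*_t$. So $\mathrm D_ts=ks$ for a smooth function $k$. Taking the gradient gives $\mathrm D_t\nabla s+(\nabla W)^T\nabla s=k\nabla s+O(|s|)$. As $\xi=(1-s^2)\nabla s$, we deduce
$$
\mathrm D_t\xi+(\nabla W)^T\xi=k\xi+O(|s|),\qquad\mathrm D_t|\xi|^2=O(s^2).
$$
Moreover $(\nu-\xi)\cdot\xi=(1-|\xi|^2)-(1-\xi\cdot\nu)=O(\omega^2)$. The integrand is therefore $O(\omega^2)$.
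\end{proof}

\subsection{Proof of Proposition~\ref{prop:opt}}

Admissible pairs exist by Theorem~\ref{th:existence}. Take a minimizing sequence whose sources converge locally uniformly to some $S\in\Xi$. The bound~\eqref{eq:bounds} is uniform along this sequence. By weak continuity and lower semicontinuity, the perimeters are bounded at every time.

The argument of Section~\ref{sec:limit} then applies with $\epsilon=0$. The total variation bound comes from (W1), and the equicontinuity in time comes from (W4). The limit is a weak solution with sources $S$, and $\rho^N(T)\rightharpoonup\rho(T)$ in $L^2(Q)$. Since the cost is weakly lower semicontinuous, this pair is a minimizer. \qed

\section{Conclusion}

The vapor deposition model of~\cite{BE} extends to films of arbitrary shape in any dimension, with surface diffusion and shadowing. The extended model has global weak solutions for arbitrary data of finite perimeter. These solutions are stable around smooth ones, and the sources can be optimized.

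Several questions are not settled here. The hidden area can be made arbitrarily small, but we do not show that it can be made zero, nor that the varifolds are integral. The case $\kappa=0$ is not covered. The stability theorem requires a reference solution without sharp shadows, and we do not prove local existence of smooth solutions for general smooth data.

\section{Appendix}

\subsection{Transport along rays}

\begin{lem}\label{lem:ray}
Let $E\subset Q$ be a smooth open set with boundary $\Gamma$. Let $I_i$ be given by~\eqref{eq:ray}, and let $\iota_i:=I_i|_\Gamma$. Then $\chi I_i=0$, and the two integral relations of {\rm(W3)} hold for the area measure of $\Gamma$, both with equality.
\end{lem}

\begin{proof}
The function $L$ is upper semicontinuous, so $I_i$ is Borel. It vanishes in $E$. Fix $\sigma$ and lift all objects to $\R^d$. By Sard's theorem, almost every line parallel to $\sigma$ meets $\Gamma$ transversally, hence in a locally finite set.

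Along such a line, $I_i'=S_i-\alpha I_i$ in the vapor. The function $I_i$ starts from $0$ where the line leaves $E$, and it jumps from $\iota_i$ to $0$ where the line enters $E$. By the area formula, for $G(I)=I$ or $G(I)=I^2/2$,
$$
\sigma\cdot\nabla G(I_i)=(1-\chi)\,G'(I_i)(S_i-\alpha I_i)-G(\iota_i)(\sigma\cdot\nu)_-\,\mathcal H^{d-1}|_\Gamma
$$
in the sense of distributions on $Q$. Test the first identity with $\zeta$ and the second with $1$, and integrate in $\sigma$.
\end{proof}

\subsection{Weak compactness with varying measures}

\begin{lem}\label{lem:lsc}
Let $\mu^N\rightharpoonup\mu$ be finite non-negative measures on a compact metric space, and let $\sup_N\int|f^N|^2d\mu^N<\infty$. Along a subsequence, $f^N\mu^N\rightharpoonup f\mu$ for some $f\in L^2(\mu)$. For every continuous $\theta\ge0$,
$$
\int\theta|f|^2d\mu\le\liminf_N\int\theta|f^N|^2d\mu^N .
$$
\end{lem}

\begin{proof}
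The measures $f^N\mu^N$ are bounded. By the Cauchy--Schwarz inequality, any weak limit is a bounded linear form for the norm of $L^2(\mu)$, so it has the form $f\mu$. For continuous $\psi$, we have $\int\theta(2f^N\cdot\psi-|\psi|^2)\,d\mu^N\le\int\theta|f^N|^2d\mu^N$. Pass to the limit in $N$, then let $\psi\to f$ in $L^2(\mu)$.
\end{proof}

\end{document}
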